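\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\CIc}{\mathcal{C}_c^{\infty}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\maH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Fredholm conditions: an elementary proof]{Fredholm conditions
  for invariant pseudodifferential operators on isotypical components:
  an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
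Let $P$ be a classical pseudodifferential operator on a compact
manifold $M$ that commutes with a finite group $\Gamma$, and let
$\alpha$ be an irreducible representation of $\Gamma$. Baldare,
C\^ome, Lesch, and Nistor used the primitive ideal spectrum of the
symbol $C^*$-algebra to show that $P$ is Fredholm between the
$\alpha$-isotypical components of Sobolev spaces exactly when it is
``$\alpha$-elliptic.'' We give a short proof that needs only the
standard pseudodifferential calculus. After compressing $P \otimes 1$
to suitable subbundles, $\alpha$-ellipticity becomes ordinary
ellipticity, and its necessity follows from a single estimate on
averaged oscillating sections. We also show that, for certain
disconnected manifolds, the original definition of
$\alpha$-ellipticity must be amended for the theorem to be true. With
this amendment, our proof applies to every compact $M$.
\end{abstract}

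\maketitle \tableofcontents

\section{Introduction}

Ellipticity is the condition on the principal symbol that makes a
pseudodifferential operator on a compact manifold Fredholm. When the
operator commutes with a finite group and one looks at a single
isotypical component, less may be enough. The precise condition,
called $\alpha$-ellipticity, is due to Baldare, C\^ome, Lesch, and
Nistor \cite{BCLN2}. The purpose of this paper is to prove their
theorem directly, {\em without $C^*$-algebras, induced
  representations, slices, or any analysis at the singular orbits.}

\subsection{The setting and notation}
We fix a finite group $\Gamma$ acting smoothly on a compact manifold
$M$ without boundary. Neither $M$ nor $M/\Gamma$ is assumed to be
connected. Vector bundles are complex and $\Gamma$-equivariant, and
their rank may depend on the component of $M$. By averaging, we give
$M$ and all bundles invariant metrics, so that $\Gamma$ acts unitarily
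on $L^2$-sections. We write $\psi^m(M; E_0, E_1)^\Gamma$ for the
invariant, classical pseudodifferential operators of order $m \in \RR$
from $E_0$ to $E_1$.

Let $H$ be a finite group, $\widehat H$ the set of classes of its
irreducible representations, and $T : V_0 \to V_1$ a map of
$H$-modules. The restriction of $T$ to the isotypical components of
type $\rho \in \widehat H$ is denoted by $\pi_\rho(T) : V_{0\rho} \to
V_{1\rho}$, and its restriction to the invariant vectors by $T^H :
V_0^H \to V_1^H$.

\subsection{The principal symbol and $\alpha$-ellipticity}
Let $P \in \psi^m(M; E_0, E_1)^\Gamma$ and $0 \neq \xi \in T_x^*M$.
The principal symbol $\sigma_m(P)(\xi) : E_{0x} \to E_{1x}$ commutes
with the isotropy group $\Gamma_\xi$ of $\xi$. Set
\begin{equation*}
  K_x := \{\, \gamma \in \Gamma \mid \gamma \text{ fixes every point
    of the connected component of } x \,\}.
\end{equation*}
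It is immediate that
\begin{equation}\label{eq.K}
  x \mapsto K_x \text{ is locally constant}, \qquad
  K_{gx} = gK_xg^{-1}, \qquad K_x \subset \Gamma_\xi .
\end{equation}
For $\alpha \in \widehat\Gamma$, we consider the set
\begin{equation}\label{eq.X}
  X^\alpha := \{\, (\xi, \rho) \mid x \in M,\ 0 \neq \xi \in T_x^*M,\
  \rho \in \widehat\Gamma_\xi,\ \Hom_{K_x}(\alpha, \rho) \neq 0 \,\}.
\end{equation}

\begin{definition}\label{def.elliptic}
The operator $P$ is {\em $\alpha$-elliptic} if
$\pi_\rho(\sigma_m(P)(\xi)) : E_{0x\rho} \to E_{1x\rho}$ is invertible
for all $(\xi, \rho) \in X^\alpha$. (The map $0 \to 0$ counts as
invertible.)
\end{definition}

This differs in one point from the definition in \cite{BCLN2}. There,
for $M/\Gamma$ connected, one fixes a minimal isotropy group
$\Gamma_0$ and uses, in place of $X^\alpha$, the set
\begin{equation}\label{eq.Y}
  Y^\alpha := \{\, (\xi, \rho) \mid \exists g \in \Gamma,\
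  \Gamma_0 \subset \Gamma_{g\xi} \text{ and }
  \Hom_{\Gamma_0}(g \cdot \rho, \alpha) \neq 0 \,\},
\end{equation}
where $\xi \neq 0$, $\rho \in \widehat\Gamma_\xi$, and $(g \cdot
\rho)(h) := \rho(g^{-1}hg)$. In general, $Y^\alpha$ is the union of
these sets over the components of $M/\Gamma$. We always have $X^\alpha
\subset Y^\alpha$, and {\em the two sets are equal if $M$ is
  connected, if $\Gamma$ is abelian, or, more generally, if the
  minimal isotropy groups are normal.} They can differ (Example
\ref{ex.dihedral}), and whenever they do, the theorem of \cite{BCLN2}
is false as literally stated (Proposition \ref{prop.compare}). Thus
the amendment is forced, and the theorem below contains that of
\cite{BCLN2} for every $(M, \Gamma, \alpha)$ for which the latter
holds.

\subsection{Statement of the main result}

\begin{theorem}\label{thm.main}
Let $m, s \in \RR$, $P \in \psi^m(M; E_0, E_1)^\Gamma$, and $\alpha
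\in \widehat\Gamma$. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\pi_\alpha(P) : H^s(M; E_0)_\alpha \to H^{s-m}(M; E_1)_\alpha$
  is Fredholm;
\item $P$ is $\alpha$-elliptic;
\item for all $x \in M$ and $0 \neq \xi \in T_x^*M$, composition with
  $\sigma_m(P)(\xi)$ is an isomorphism $\Hom_{K_x}(\alpha, E_{0x}) \to
  \Hom_{K_x}(\alpha, E_{1x})$.
\end{enumerate}
\end{theorem}

The abelian case was treated in \cite{BCLN1} and general finite groups
in \cite{BCLN2}. The proof in \cite{BCLN2} determines the closed set
of primitive ideals of the invariant symbol algebra that is seen by
the $\alpha$-isotypical component. This is done first over the
principal orbits. The singular orbits then require a basis for the
Jacobson topology and a specially adapted quantization. Baldare,
C\^ome, and Nistor \cite{BCN} follow the same plan for compact Lie
groups, a case that we do not consider. Their result is related to
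Simonenko's local principle in \cite{Baldare}, and the theorem of
\cite{BCLN2} is applied to operators with shifts in \cite{BSS}.

Several of our ingredients come from earlier work. Tensoring with
$\alpha^*$ to pass to invariant sections is used in \cite{BCLN2, BCN}.
A version of condition (3) appears in \cite[Section 4.1]{BCLN2}, where
it is deduced from the description of the primitive spectrum. Testing
with oscillating functions is classical \cite{Hormander3}, and
\cite{BCN}, the work closest to ours, applies it to invariant sections
on the principal orbits in order to identify irreducible
representations. Proposition \ref{prop.key} below is a relative of
Antonevich's theorem that ellipticity is necessary for the Fredholm
property of operators with a finite, effective group of shifts
\cite{Antonevich} (see also \cite{BSS, SavinSternin}). It is also
related to the fact, used in orbifold theory, that for an effective
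action an invariant operator is determined modulo smoothing operators
by its restriction to invariant sections \cite{Bucicovschi}. None of
the theorems of these papers is used in our proof.

The simplification comes from two observations. First, the spaces in
condition (3) form smooth vector bundles over {\em all} of $M$, and
the problem can be compressed to these bundles. Sufficiency is then
the usual statement that elliptic operators are Fredholm. Second,
oscillatory testing on the principal orbits bounds the symbol from
below by a constant that {\em does not depend on the point.} The bound
therefore extends to the singular orbits by continuity.

\subsection{Contents of the paper}
Section \ref{sec.prelim} proves three elementary lemmas. Section
\ref{sec.symbol} contains the lower bound and the compression. Theorem
\ref{thm.main} is deduced in Section \ref{sec.applications}, where we
also compare $X^\alpha$ with $Y^\alpha$.

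\section{Preliminaries}\label{sec.prelim}

\subsection{Group representations}
For a $\Gamma$-module $\maH$, Schur's lemma gives the natural
isomorphism $\maH_\alpha \simeq \alpha \otimes \Hom_\Gamma(\alpha,
\maH) = \alpha \otimes (\maH \otimes \alpha^*)^\Gamma$. Hence, for a
bounded equivariant operator $T$,
\begin{equation}\label{eq.tensor}
  \pi_\alpha(T) \text{ is isomorphic to the direct sum of }
  \dim \alpha \text{ copies of } (T \otimes 1_{\alpha^*})^\Gamma .
\end{equation}

\begin{lemma}\label{lemma.algebra}
Let $K \subset H \subset \Gamma$ be subgroups and let $T : V_0 \to
V_1$ be a map of finite dimensional $H$-modules. The induced map
$\Hom_K(\alpha, V_0) \to \Hom_K(\alpha, V_1)$ is invertible if, and
only if, $\pi_\rho(T)$ is invertible for every $\rho \in \widehat H$
with $\Hom_K(\alpha, \rho) \neq 0$.
\end{lemma}

\begin{proof}
Let $W := \ker T \oplus \coker T$. The functors $V \mapsto
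\Hom_K(\alpha, V)$ and $V \mapsto V_\rho$ are exact, by complete
reducibility. So the first condition says that $\Hom_K(\alpha, W) =
0$, and the second says that $W$ contains no $\rho$ with
$\Hom_K(\alpha, \rho) \neq 0$. These are the same, because $W$ is a
direct sum of irreducible $H$-modules.
\end{proof}

\subsection{Group actions on manifolds}
Let $\Gamma_x$ denote the isotropy group of $x \in M$.

\begin{lemma}\label{lemma.dense}
The set $M_0 := \{ x \in M \mid \Gamma_x = K_x \}$ is open and dense
in $M$.
\end{lemma}

\begin{proof}
Let $N$ be a component of $M$. If $\gamma \in \Gamma$ is the identity
near a point $y \in N$, then, being an isometry, it fixes every
geodesic through $y$ pointwise, and so it is the identity on $N$. Thus
each $\gamma$ that is not the identity on $N$ has a closed, nowhere
dense set of fixed points in $N$. The union of these finitely many
sets is $N \smallsetminus M_0$.
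\end{proof}

\subsection{Pseudodifferential operators}
We use the basic rules of the calculus (Sobolev continuity,
pseudolocality, products, adjoints, and the existence of operators
with a given principal symbol), and the fact that an elliptic operator
of order $m$ on $M$ is Fredholm from $H^s$ to $H^{s-m}$ for all $s$.
See \cite[Sections 18.1 and 19.2]{Hormander3}. The next lemma is
classical and does not involve $\Gamma$. Here and below, $\| \cdot \|$
is the $L^2$-norm.

\begin{lemma}\label{lemma.test}
Let $Q \in \psi^0(M; F_0, F_1)$ and let $U$ be a chart, with
coordinates $y \in \RR^n$, over which $F_0$ and $F_1$ are trivial. Let
$u \in \CIc(U; F_0)$, $0 \neq \eta \in \RR^n$, and $u_t := e^{it y
  \cdot \eta} u$. As $t \to +\infty$, we have $u_t \to 0$ weakly in
$L^2$ and $\|Qu_t\| \to \|\sigma_0(Q)(\cdot, \eta) u\|$.
\end{lemma}

\begin{proof}
The weak convergence is the Riemann--Lebesgue lemma. It implies that
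smoothing operators, being compact, send $u_t$ to $0$ in norm. We may
therefore replace $Qu_t$ with $\chi\, q(y, D) u_t$, where $q$ is a
full symbol of $Q$ on $U$ and $\chi \in \CIc(U)$ equals $1$ near
$\supp u$. Now
\begin{equation*}
  e^{-ity \cdot \eta} \chi(y)\, q(y, D) u_t(y) = (2\pi)^{-n} \chi(y)
  \int e^{iy \cdot \theta} q(y, \theta + t\eta)\, \widehat u(\theta)
  \, d\theta .
\end{equation*}
The symbol $q$ is bounded for $y \in \supp \chi$, and $q(y, \theta +
t\eta) \to \sigma_0(Q)(y, \eta)$. By dominated convergence, the
right-hand side tends to $\sigma_0(Q)(y, \eta) u(y)$ pointwise and
boundedly, and hence in $L^2$.
\end{proof}

\section{The principal symbol}\label{sec.symbol}

\subsection{A uniform lower bound}
We first treat invariant sections of bundles on which the groups $K_x$
act trivially.

\begin{proposition}\label{prop.key}
Suppose that $K_x$ acts trivially on the fibers $F_{0x}$ and $F_{1x}$
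for every $x \in M$, and let $Q \in \psi^m(M; F_0, F_1)^\Gamma$. Then
\begin{equation*}
  Q^\Gamma : H^s(M; F_0)^\Gamma \to H^{s-m}(M; F_1)^\Gamma
\end{equation*}
is Fredholm if, and only if, $Q$ is elliptic.
\end{proposition}

\begin{proof}
If $Q$ is elliptic, then it is Fredholm, and so is its direct summand
$Q^\Gamma$.

Conversely, assume that $Q^\Gamma$ is Fredholm. For $r \in \RR$,
choose an operator $\Lambda_i^r$ of order $r$ on $F_i$ with principal
symbol $|\xi|^r \operatorname{id}$, and make it invariant by
averaging. These operators are elliptic, hence Fredholm on invariant
sections. Replacing $Q$ with $\Lambda_1^{s-m} Q \Lambda_0^{-s}$, we
may assume that $m = s = 0$. Let $R$ be the orthogonal projection onto
the finite dimensional space $\ker Q^\Gamma$. Since $Q^\Gamma$ has
closed range, there is $C > 0$ such that
\begin{equation}\label{eq.apriori}
  \|w\| \le C \|Qw\| + \|Rw\| \qquad \text{for all } w \in L^2(M;
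  F_0)^\Gamma .
\end{equation}

Let $x \in M_0$. Choose a connected chart $U \ni x$ as in Lemma
\ref{lemma.test}, so small that $\gamma U \cap U = \emptyset$ for all
$\gamma \notin \Gamma_x = K_x$. Let $u$, $\eta$, and $u_t$ be as in
that lemma, and let $S := \sum_{\gamma \in \Gamma} \gamma$, acting on
sections. If $\gamma \in K_x$, then $\gamma u_t = u_t$, by our
hypothesis on $F_0$. If $\gamma \notin K_x$, then $\gamma u_t$
vanishes on $U$. Hence the invariant section $Su_t$ equals $|K_x|\,
u_t$ on $U$. Using \eqref{eq.apriori}, $QS = SQ$, and $\|S\| \le
|\Gamma|$, we obtain
\begin{equation*}
  \|u\| = \|u_t\| \le \|Su_t\| \le C |\Gamma|\, \|Qu_t\| + \|RSu_t\| .
\end{equation*}
The operator $RS$ has finite rank, so Lemma \ref{lemma.test} gives, in
the limit,
\begin{equation*}
  \|u\| \le C |\Gamma|\, \|\sigma_0(Q)(\cdot, \eta) u\| .
\end{equation*}
Take $u = fv$, with $v \in F_{0x}$ extended as a constant section over
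$U$ and with $f \in \CIc(U)$, $\|f\| = 1$. Letting $\supp f$ shrink to
$x$, we find
\begin{equation}\label{eq.lower}
  |v| \le C |\Gamma|\, |\sigma_0(Q)(\xi) v| \qquad \text{for all } 0
  \neq \xi \in T_x^*M, \ v \in F_{0x} .
\end{equation}

The constant $C|\Gamma|$ does not depend on $x \in M_0$. Since $M_0$
is dense (Lemma \ref{lemma.dense}) and $\sigma_0(Q)$ is continuous,
\eqref{eq.lower} holds for all $x \in M$. Thus $\sigma_0(Q)(\xi)$ is
injective for all $\xi \neq 0$. The same argument applies to $Q^*$,
because $(Q^*)^\Gamma = (Q^\Gamma)^*$ is Fredholm. Therefore
$\sigma_0(Q)(\xi)^*$ is injective as well, and $Q$ is elliptic.
\end{proof}

\subsection{Compression to subbundles}
We now reduce the general case to the one just treated.

\begin{proposition}\label{prop.compress}
Let $P \in \psi^m(M; E_0, E_1)^\Gamma$. The spaces $F_{ix} :=
\Hom_{K_x}(\alpha, E_{ix})$ form equivariant subbundles $F_i \subset
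E_i \otimes \alpha^*$, and there is $Q \in \psi^m(M; F_0, F_1)^\Gamma$
such that $Q^\Gamma = (P \otimes 1_{\alpha^*})^\Gamma$ and such that
$\sigma_m(Q)(\xi) : F_{0x} \to F_{1x}$ is composition with
$\sigma_m(P)(\xi)$.
\end{proposition}

\begin{proof}
Let $e_i(x) := |K_x|^{-1} \sum_{k \in K_x} k$, acting on $E_{ix}
\otimes \alpha^* = \Hom(\alpha, E_{ix})$. This is a projection onto
$F_{ix}$. By \eqref{eq.K}, $e_i$ is smooth and $\Gamma$-invariant, so
its image $F_i$ is an equivariant subbundle. Over the component of
$x$, the group $K_x$ acts on sections through its action on the
fibers. Hence every $\Gamma$-invariant (distributional) section $w$ of
$E_i \otimes \alpha^*$ satisfies $e_i w = w$, that is,
\begin{equation*}
  H^r(M; E_i \otimes \alpha^*)^\Gamma = H^r(M; F_i)^\Gamma \qquad
  \text{for all } r \in \RR .
\end{equation*}
Let $Q$ be the restriction of $e_1 (P \otimes 1_{\alpha^*})$ to the
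sections of $F_0$. It is an invariant classical operator of order $m$.
It agrees with $P \otimes 1_{\alpha^*}$ on invariant sections, since
these are mapped to invariant sections, which $e_1$ fixes. Finally,
$\sigma_m(P)(\xi) \otimes 1_{\alpha^*}$ commutes with $K_x \subset
\Gamma_\xi$, so it maps $F_{0x}$ to $F_{1x}$, and $\sigma_m(Q)(\xi)$
is its restriction.
\end{proof}

\section{Applications and extensions}\label{sec.applications}

\subsection{Fredholm conditions and the index}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $Q$ be the operator of Proposition \ref{prop.compress}. By
\eqref{eq.tensor}, condition (1) says that $Q^\Gamma$ is Fredholm.
Condition (3) says that $Q$ is elliptic. As $K_x$ acts trivially on
$F_{ix}$, Proposition \ref{prop.key} gives (1) $\Leftrightarrow$ (3).
Lemma \ref{lemma.algebra}, applied with $K = K_x$, $H = \Gamma_\xi$,
and $T = \sigma_m(P)(\xi)$, gives (2) $\Leftrightarrow$ (3).
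\end{proof}

\begin{remark}
If $P$ is $\alpha$-elliptic, then \eqref{eq.tensor} also expresses the
index of $\pi_\alpha(P)$ through the equivariant index of an operator
that is elliptic in the usual sense:
\begin{equation*}
  \ind \pi_\alpha(P) = \dim(\alpha) \ind Q^\Gamma =
  \frac{\dim \alpha}{|\Gamma|} \sum_{\gamma \in \Gamma} \big(
  \tr(\gamma \vert_{\ker Q}) - \tr(\gamma \vert_{\coker Q}) \big).
\end{equation*}
\end{remark}

\subsection{Comparison with the original definition}
It remains to justify what was said in the Introduction about the sets
$X^\alpha$ and $Y^\alpha$ of Equations \eqref{eq.X} and \eqref{eq.Y}.

\begin{proposition}\label{prop.compare}
\begin{enumerate}[\rm (i)]
\item We have $X^\alpha \subset Y^\alpha$. If $M/\Gamma$ is connected,
  then the minimal isotropy groups are the groups $K_x$, and
  $X^\alpha$ is obtained from \eqref{eq.Y} by replacing the condition
  $\Gamma_0 \subset \Gamma_{g\xi}$ with $\Gamma_0 = K_{gx}$, where $x$
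  is the base point of $\xi$.
\item If all the groups $K_x$ are normal in $\Gamma$, in particular if
  $M$ is connected or $\Gamma$ is abelian, then $X^\alpha = Y^\alpha$.
\item There is an invariant operator $P$ of order $0$ such that
  $\pi_\alpha(P)$ is Fredholm, while $\pi_\rho(\sigma_0(P)(\xi))$ is
  not invertible for any $(\xi, \rho) \in Y^\alpha \smallsetminus
  X^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sets are defined separately over each component of $M/\Gamma$, so
for (i) and (ii) we may assume that $M/\Gamma$ is connected. Then
$\Gamma$ permutes the components of $M$ transitively, and the groups
$K_x$ form one conjugacy class. Each $K_x$ is an isotropy group, by
Lemma \ref{lemma.dense}, and $K_x \subset \Gamma_x$. So the $K_x$ are
exactly the minimal isotropy groups, and for each $x$ there is $g$
with $K_{gx} = \Gamma_0$. For any such $g$, we have $\Gamma_0 \subset
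\Gamma_{g\xi}$, and $f \mapsto \alpha(g)^{-1} f$ is an isomorphism
\begin{equation*}
  \Hom_{\Gamma_0}(g \cdot \rho, \alpha) \simeq \Hom_{K_x}(\rho,
  \alpha).
\end{equation*}
The last space has the same dimension as $\Hom_{K_x}(\alpha, \rho)$,
which proves (i). If $\Gamma_0$ is normal, then $K_{gx} = \Gamma_0$
for every $g$, and (ii) follows.

For (iii), let $E_0 = E_1 = M \times \CC[\Gamma]$, with the diagonal
action. Let $P_x$ be the orthogonal projection of $\CC[\Gamma]$ onto
the sum of the images of all $K_x$-maps $\alpha \to \CC[\Gamma]$. By
\eqref{eq.K}, $P = (P_x)$ is a smooth, invariant bundle map, and hence
an invariant operator of order $0$. It induces the identity on
$\Hom_{K_x}(\alpha, \CC[\Gamma])$, so $\pi_\alpha(P)$ is Fredholm, by
Theorem \ref{thm.main}. If $(\xi, \rho) \notin X^\alpha$, then $\rho$
and $\alpha$ have no common irreducible $K_x$-submodule. So $P_x$
vanishes on $\CC[\Gamma]_\rho$, which is not zero.
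\end{proof}

The two sets can differ because a minimal isotropy group may act
trivially on one component of $M$ and fix a proper submanifold of
another.

\begin{example}\label{ex.dihedral}
Let $\Gamma$ be the dihedral group of order $8$, generated by
commuting involutions $a, b$ and an involution $t$ with $tat = b$. Let
$H := \langle a, b \rangle$ act on the sphere $S^2$, with $a$ acting
trivially and $b$ acting as the reflection in the equator. Then $M :=
\Gamma \times_H S^2 = S^2 \sqcup tS^2$ has connected quotient, and
$K_x = \Gamma_0 := \langle a \rangle$ for $x \in S^2$. Let $\alpha$ be
the trivial representation, let $\xi \neq 0$ be a covector of $S^2$
fixed by $b$, and let $\rho$ be the character of $\Gamma_\xi = H$ with
$\rho(a) = -1$ and $\rho(b) = 1$. Then $(\xi, \rho) \notin X^\alpha$.
On the other hand, $\Gamma_0 \subset H = \Gamma_{t\xi}$ and $(t \cdot
\rho)(a) = \rho(b) = 1$, so $(\xi, \rho) \in Y^\alpha$.

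The failure of the criterion based on $Y^\alpha$ can be seen here
directly. The line bundle $E := \Gamma \times_H (S^2 \times \rho)$ has
no non-zero invariant sections, because $a$ acts on its sections over
$S^2$ by $-1$. Hence, for the operator $P = 0$ on $E$, the map
$\pi_\alpha(P) : 0 \to 0$ is Fredholm. Yet the symbol of $P$ at $(\xi,
\rho)$ is the zero endomorphism of a line.
\end{example}

\end{document}
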